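\documentclass[reprint]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A dense family of informational $n$-qubit purity invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of $n$-qubit Pauli operators is a purity invariant if its squared expectation values add up to the same value in every pure state. Frembs, Natale, Wever and H\"ohn found such sets with value $2^{n-1}$ for all $n$. Which other values occur is an open problem, equivalent to the existence problem for $m$-ovoids of binary symplectic polar spaces. We prove that an invariant containing the identity can have value $2^j$, with $1\le j\le n$, if and only if $j\geq n/2$. We also show how to lift any invariant to more qubits without changing its share of the total information. It follows that, for every $n$, the attainable shares come within $2^{2-n/4}$ of every number in $[0,1]$. Exponentially many values thus occur, even when $n$ is prime. Moreover, every nontrivial share found on $n_0$ qubits recurs on all $n\geq 3n_0$ qubits, with a number of Clifford-inequivalent realisations that grows doubly exponentially in $n$.
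\end{abstract}

\maketitle

\textbf{Introduction.} A state of $n$ qubits is fixed by its $4^n$ Pauli expectation values. For a pure state their squares add up to $2^n$. Following Brukner and Zeilinger \cite{BZ}, this sum can be read as the total information in the state, distributed over complementary observables. The distribution is strongly constrained, since certain subsets of the Pauli operators receive the same amount of information in every pure state. Such \emph{purity invariants} first appeared for two qubits, as the pentagon identities in the reconstruction of quantum theory by H\"ohn and Wever \cite{HW}.

Frembs, Natale, Wever and H\"ohn \cite{FNWH} extended these identities to all $n$. They constructed $2^{n-1}(2^n-1)$ Clifford-conjugate sets $J$, each of which contains the identity and carries the information $2^{n-1}$, that is, one half of the total. In Ref.~\cite{FNWH2} they connected invariants with maximal sets of complementary observables. Frembs \cite{Frembs} then characterised all purity invariants, and showed that classifying them amounts to an open problem in finite geometry. In geometric language, an invariant of value $m$ that omits the identity is an \emph{$m$-ovoid} of the symplectic polar space $W(2n-1,2)$.

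The central question about $m$-ovoids is which $m$ occur (see Ref.~\cite{Zou} for a recent account, and Refs.~\cite{FWX,Zou} for progress in odd characteristic). Lower bounds on $m$ are known \cite{BKLP,DMS}, and the case $n=3$ has been classified \cite{CeriaPavese}. Constructions for general $n$, however, depend on arithmetic. Field reduction \cite{Kelly} gives $m=2^j-1$ when $n-j$ divides $n$. A standard hyperplane section of an elliptic quadric removes one qubit, which adds cases such as $n+1-j$ dividing $n+1$. For even $n$, all multiples of $2^{n/2}-1$ occur \cite{CCEM,Kelly}, and further examples are given in Ref.~\cite{CP}. For prime $n$, the constructions known to us yield only polynomially many of the roughly $2^n$ candidate values.

Here, we give two constructions that are free of such conditions on $n$. The first determines exactly which powers of two can replace $2^{n-1}$ in the main theorem of Ref.~\cite{FNWH} (Thm.~\ref{thm: powers}). The second lifts an arbitrary invariant to more qubits (Thm.~\ref{thm: lift}). It shows that the share one half can be replaced by any other share, up to an exponentially small error (Thm.~\ref{thm: dense}), and that every nontrivial share which occurs at all is eventually realised by doubly exponentially many sets (Thm.~\ref{thm: counting}).

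\section{Background and Preliminaries}\label{sec: background}

This section collects known results. We set up notation, recall how invariants are recognised, and explain where the classical constructions stop. Short proofs are included in the appendices, so that the paper is self-contained.

\subsection{Pauli operators and symplectic Fourier transform}

Let $V$ be a $2n$-dimensional vector space over $\F_2$ with a symplectic form $\omega$. A symplectic basis labels the strings in $\{\one,X,Y,Z\}^{\otimes n}$ as $W_v$, $v\in V$, such that $W_0=\one$ and $W_vW_u=(-1)^{\omega(v,u)}W_uW_v$. A change of symplectic basis is a Clifford conjugation, up to signs. We may therefore work in any convenient model of $(V,\omega)$, and we identify sets of Pauli operators with subsets of $V$. Maximal Abelian subgroups correspond to \emph{Lagrangians}, that is, to subspaces with $L=L^\perp$.

For $f:V\to\R$, define
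\begin{align}\label{eq: Fourier}
    \widehat f(v):=2^{-n}\sum_{u\in V}(-1)^{\omega(v,u)}f(u)\; .
\end{align}
This transform is a symmetric involution, and it factorises over orthogonal direct sums. We call $f$ \emph{self-dual} if $\widehat f=f$, and \emph{anti-self-dual} if $\widehat f=-f$. We write $\ind_\cS$ for the indicator of $\cS$, and $\delta_0:=\ind_{\{0\}}$. For every Lagrangian $L$, the function $\ind_L$ is self-dual, while $\delta_0-2^{-n}$ is anti-self-dual.

\subsection{Purity invariants and $m$-ovoids}

For a pure state $\psi$, let $\alpha_v:=\langle\psi|W_v|\psi\rangle$ and
\begin{align}\label{eq: information}
    I_\psi(f):=\sum_{v\in V}f(v)\,\alpha_v^2\; ,\qquad I_\psi(\cS):=I_\psi(\ind_\cS)\; .
\end{align}
We say that $f$ \emph{has value} $\mu$ if $I_\psi(f)=\mu$ for all pure $\psi$. Values are linear in $f$. A \emph{purity invariant} is a set $\cS\subseteq V$ whose indicator has a value $\mu$, and we call $\theta:=\mu/2^n$ its \emph{share}. The following criterion combines the characterisation in Ref.~\cite{Frembs} with the standard description of $m$-ovoids by character sums \cite{BKLP,FWX}.

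\begin{lemma}\label{lm: criterion}
    For $f:V\to\R$ and $\mu\in\R$, the following are equivalent:
    (i) $f$ has value $\mu$;
    (ii) $\sum_{v\in L}f(v)=\mu$ for every Lagrangian $L$;
    (iii) $f-\mu2^{-n}$ is anti-self-dual.
\end{lemma}

\begin{proof}
    See App.~\ref{app: criterion}.
\end{proof}

In particular, the value of a purity invariant is an integer, and it changes by one when the identity is added or removed. For a set with $0\notin\cS$ and $\mu=m$, condition (ii) is the definition of an $m$-ovoid. Evaluating (iii) at $v=0$ then gives $|\cS|=m(2^n+1)$. Small values are ruled out by a bound of Bamberg, Kelly, Law and Penttila \cite{BKLP}.

\begin{lemma}\label{lm: bound}
    If a purity invariant omits the identity and has value $m\geq1$, then $m^2+3m\geq2^n$.
\end{lemma}

\begin{proof}
    See App.~\ref{app: bound}.
\end{proof}

\subsection{The limits of field reduction}

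The sets $J$ of Ref.~\cite{FNWH} are zero sets of elliptic quadratic forms over $\F_2$ \cite{Frembs}. A natural first attempt at other values is to use a larger field. Let $K=\F_{2^b}$, with absolute trace $\Tr:K\to\F_2$, and fix $\nu\in K$ with $\Tr(\nu)=1$. For $z=(z_0,z_1)\in K^2$, put
\begin{align}\label{eq: norm}
    N(z):=z_0^2+z_0z_1+\nu z_1^2\; .
\end{align}
This is the norm form of the quadratic extension of $K$. It vanishes only at $z=0$, and takes every nonzero value $2^b+1$ times. We equip $K^4\ni v=(x,y,z_0,z_1)$ with the form
\begin{align}\label{eq: form}
    \omega(v,v')=\Tr(xy'+yx'+z_0z_1'+z_1z_0')\; .
\end{align}
Thus $K^4$ labels the Pauli operators on $2b$ qubits, and its summand $K^2\ni z$ labels those on $b$ qubits.

\begin{proposition}[\cite{Kelly}]\label{prop: quadric}
    The set
    \begin{align*}
        \cO:=\{(x,y,z)\in K^4\mid xy=N(z)\}
    \end{align*}
    is a purity invariant of value $2^b$ on $2b$ qubits.
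\end{proposition}

\begin{proposition}[\cite{CCEM,Kelly}]\label{prop: even}
    Let $q=2^e$, $e\geq1$. For every even $i$ with $0\le i\le q$, there is a purity invariant on $2e$ qubits that omits the identity and has value $i(q-1)$.
\end{proposition}

Both are proved in App.~\ref{app: quadrics}. They rely on a field of the right size acting on $V$. An elliptic form over $\F_{2^k}$ gives the share $2^{-k}$, but it exists only if $k$ divides $n$. For prime $n$, this leaves nothing between $k=1$ and $k=n$. Taking unions of copies of $\cO$ does not work directly either. The sheared copies $(x+ay)y=N(z)$, $a\in K$, are disjoint where $y\neq0$, but they all contain the axis $y=z=0$. We now remove these two obstacles in turn.

\section{Families of purity invariants}\label{sec: families}

Both constructions start from $\cO$ and pass to the logical operators of a stabiliser code. Let $U\subseteq U^\perp$ be a subspace of $V$. Then $U^\perp/U$ is a symplectic space on $n-\dim U$ qubits. For $f:V\to\R$, define
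\begin{align}\label{eq: projection}
    f^U(v+U):=\sum_{u\in U}f(v+u)\; ,\qquad v\in U^\perp\; .
\end{align}
This operation is known in geometry as the projection of weighted ovoids \cite{BDI,GMP}.

\begin{lemma}\label{lm: projection}
    If $f$ has value $\mu$, then so does $f^U$.
\end{lemma}

\begin{proof}
    Every Lagrangian of $U^\perp/U$ has the form $L/U$ for a Lagrangian $L\supseteq U$ of $V$. The sum of $f^U$ over $L/U$ equals the sum of $f$ over $L$. Now apply Lm.~\ref{lm: criterion}(ii).
\end{proof}

Physically, $I_\psi(f^U)$ is the information that $f$ assigns to the encoding of $\psi$ in the code stabilised by $U$. The difficulty is that several operators in a set may represent the same logical operator, so that $\ind_\cS^U$ need not be the indicator of a set. We will choose $U$ such that these collisions either do not occur, or are confined to a subspace where they can be repaired.

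For an $\F_2$-subspace $T\subseteq K$, let
\begin{align*}
    T^\vee:=\{a\in K\mid\Tr(a\tau)=0\ \ \forall\tau\in T\}\; .
\end{align*}

\begin{lemma}\label{lm: subspace}
    For every $0\le t\le b$, there is a $t$-dimensional subspace $T$ of $K=\F_{2^b}$ with $K=T\oplus T^\vee$.
\end{lemma}

\begin{proof}
    See App.~\ref{app: subspace}.
\end{proof}

\begin{definition}\label{def: R}
    Let $n/2\le j\le n$ and $K=\F_{2^j}$. Choose $T$ of dimension $2j-n$ with $K=T\oplus T^\vee$. Define $\cR(T)$ as the set of all $(x,y,z_0,z_1)\in K\times K\times T^\vee\times T^\vee$ such that
    \begin{align}\label{eq: R}
        xy=N(z_0+\tau,z_1)\quad\text{for some }\tau\in T\; .
    \end{align}
\end{definition}

Since $\dim T^\vee=n-j$, the ambient space in Def.~\ref{def: R} has dimension $2n$. The form in Eq.~(\ref{eq: form}) is nondegenerate on it, because $T\cap T^\vee=0$.

The second construction takes an invariant on $w$ qubits as input and adds $l\le w$ qubits. Let $K=\F_{2^w}$, and let $H\subseteq K$ be any $\F_2$-subspace of dimension $l\geq 1$. Write $\bar x$ for the class of $x$ in $\overline K:=K/H^\vee$. The pairing $\langle\bar x,y\rangle:=\Tr(xy)$ identifies $\overline K$ with the dual of $H$. Hence Eq.~(\ref{eq: form}) makes $\overline K\times H\times K^2$ a symplectic space on $w+l$ qubits.

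We now give $H$ a second multiplication, unrelated to that of $K$. Fix an $\F_2$-linear bijection $\iota:H\to\F_{2^l}$. For $a\in\F_{2^l}$, define the linear map $M_a:H\to\overline K$ by
\begin{align}\label{eq: M}
    \langle M_ay,u\rangle=\Tr_l\big(a\,\iota(y)\,\iota(u)\big)\qquad\forall u\in H\; ,
\end{align}
where $\Tr_l$ is the absolute trace of $\F_{2^l}$. The right-hand side is symmetric in $y$ and $u$. For fixed $y\neq0$, the map $a\mapsto M_ay$ is injective, since the trace form is nondegenerate.

\begin{definition}\label{def: lift}
    Let $\cS_0\subseteq K^2$ be a purity invariant on $w$ qubits with share $\theta$. Let $1\le l\le w$ be such that $2^l\theta$ is an integer, and let $A\subseteq\F_{2^l}$ have $2^l\theta$ elements. The \emph{lift} $\Lambda(\cS_0,A)$ is the set of all $(\bar x,y,z)\in\overline K\times H\times K^2$ such that either
    \begin{equation}\label{eq: lift}
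    \begin{aligned}
        &y\neq0\ \text{ and }\ \bar x\in\big\{\overline{N(z)/y}+M_ay\mid a\in A\big\}\; ,\ \text{ or}\\
        &y=0\ \text{ and }\ z\in\cS_0\; .
    \end{aligned}
    \end{equation}
\end{definition}

Pencils of tangent quadrics are classical, and selecting members of a spread by a subset $A$ is the idea behind Dillon's partial spread construction \cite{Dillon}. What Def.~\ref{def: lift} adds is to form the pencil \emph{after} projecting, over a different field, and to fill its tangent space with an arbitrary invariant.\\

\textbf{Main results.} We first determine which powers of two occur.

\begin{theorem}\label{thm: powers}
    Let $1\le j\le n$. There is a purity invariant $\cS\ni\one$ on $n$ qubits with $I_\psi(\cS)=2^j$ if and only if $j\geq n/2$. In that case, $\cR(T)$ is such an invariant. Equivalently, $W(2n-1,2)$ has a $(2^j-1)$-ovoid if and only if $j\geq n/2$.
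\end{theorem}

\begin{proof}
    Suppose that $\cS$ exists. Removing the identity leaves an invariant of value $m=2^j-1\geq1$. By Lm.~\ref{lm: bound},
    \begin{align*}
        2^n\le m^2+3m=4^j+2^j-2<2^{2j+1}\; ,
    \end{align*}
    and so $n\le2j$.

    Conversely, let $j\geq n/2$, and take $K$ and $T$ as in Def.~\ref{def: R}, which is possible by Lm.~\ref{lm: subspace}. The subspace $U:=\{(0,0,\tau,0)\mid\tau\in T\}$ of $K^4$ satisfies
    \begin{align*}
        U^\perp=\{(x,y,z_0,z_1)\mid z_1\in T^\vee\}\supseteq U\; .
    \end{align*}
    Each class in $U^\perp/U$ has a unique representative with $z_0\in T^\vee$. This identifies $U^\perp/U$ with the ambient space of $\cR(T)$. By Prop.~\ref{prop: quadric} and Lm.~\ref{lm: projection}, the function
    \begin{align*}
        \ind_\cO^U(x,y,z)=\big|\{\tau\in T\mid xy=N(z_0+\tau,z_1)\}\big|
    \end{align*}
    has value $2^j$. Let $\tau_1,\tau_2$ both lie in the set on the right, and put $\tau:=\tau_1+\tau_2\in T$. Then
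    \begin{align*}
        0=N(z_0+\tau_1,z_1)+N(z_0+\tau_2,z_1)=\tau(\tau+z_1)\; .
    \end{align*}
    Thus $\tau=0$ or $\tau=z_1$. In the second case $\tau\in T\cap T^\vee$, so again $\tau=0$. Hence $\ind_\cO^U$ takes only the values $0$ and $1$, and it is the indicator of $\cR(T)$. Finally, $0\in\cR(T)$.
\end{proof}

The case $j=n-1$ is the value found in Ref.~\cite{FNWH}. At the other end, $j=\lceil n/2\rceil$ gives invariants with $\Theta(2^{3n/2})$ elements instead of $\Theta(4^n)$, which is the least possible order by Lm.~\ref{lm: bound}. This end also follows from the classical constructions, which correspond to $\dim T\le1$. The new content of Thm.~\ref{thm: powers} is that no exponent in between is missing. The smallest case that we have not found in the literature is $n=7$, $j=5$, a $31$-ovoid of $W(13,2)$.

We turn to lifts.

\begin{theorem}\label{thm: lift}
    Every lift $\Lambda(\cS_0,A)$ is a purity invariant on $w+l$ qubits with the same share as $\cS_0$. It contains the identity if and only if $\cS_0$ does.
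\end{theorem}

\begin{proof}
    Let $\mu=2^w\theta$ be the value of $\cS_0$. We must show that $\Lambda:=\Lambda(\cS_0,A)$ has value $2^l\mu$.

    This time we project $\cO\subset K^4$ from the subspace $U:=\{(x,0,0,0)\mid x\in H^\vee\}$. Here $U^\perp$ is given by $y\in H$, so that $U^\perp/U=\overline K\times H\times K^2$. For $y\neq0$, the equation $xy=N(z)$ has the single solution $x=N(z)/y$. For $y=0$, it forces $z=0$ and leaves $x$ free. As $|H^\vee|=2^{w-l}$, the function $f:=\ind_\cO^U$ is
    \begin{align*}
        f(\bar x,y,z)=\begin{cases}
            \delta_0\big(\bar x+\overline{N(z)/y}\big)&\text{if }y\neq0\; ,\\
            2^{w-l}\,\delta_0(z)&\text{if }y=0\; .
        \end{cases}
    \end{align*}
    It has value $2^w$, by Prop.~\ref{prop: quadric} and Lm.~\ref{lm: projection}.

    The shear $(\bar x,y,z)\mapsto(\bar x+M_ay,y,z)$ preserves $\omega$, because $\langle M_ay,y'\rangle=\langle M_ay',y\rangle$. It therefore permutes the Lagrangians. By Lm.~\ref{lm: criterion}(ii), the function
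    \begin{align*}
        F(\bar x,y,z):=\sum_{a\in A}f(\bar x+M_ay,y,z)
    \end{align*}
    has value $|A|\,2^w=2^l\mu$.

    Where $y\neq0$, the vectors $M_ay$ are distinct, so $F$ agrees with $\ind_\Lambda$. Where $y=0$, we have $F=|A|\,2^{w-l}\delta_0(z)=\mu\,\delta_0(z)$. Consequently,
    \begin{align}\label{eq: repair}
        \ind_\Lambda=F+\delta_0(y)\,\big(\ind_{\cS_0}(z)-\mu\,\delta_0(z)\big)\; .
    \end{align}
    On $K^2$, the function $\ind_{\cS_0}-\mu\delta_0$ has value $\mu-\mu=0$, so it is anti-self-dual by Lm.~\ref{lm: criterion}. On $\overline K\times H$, the function $\delta_0(y)$ is the indicator of a Lagrangian, so it is self-dual. Their product is anti-self-dual, and thus has value $0$. By Eq.~(\ref{eq: repair}), $\ind_\Lambda$ has value $2^l\mu$. The claim about the identity is immediate from Eq.~(\ref{eq: lift}).
\end{proof}

For example, take $w=l=1$ and $\cS_0=\{\one\}$. The lift has six elements, and is a pentagon together with the identity. Lifting it with $w=2$, $l=1$ gives a three-qubit invariant with $16+12=28$ elements and value $4$, the parameters of the sets $J$.

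Since $l$ may have either parity, Thm.~\ref{thm: lift} carries the shares available for even qubit numbers over to all qubit numbers.

\begin{theorem}\label{thm: dense}
    For every $n\geq1$ and every $\xi\in[0,1]$, there is a purity invariant $\cS$ on $n$ qubits with
    \begin{align}\label{eq: dense}
        \big|2^{-n}I_\psi(\cS)-\xi\big|\le2^{2-n/4}\; .
    \end{align}
    Moreover, $W(2n-1,2)$ has $m$-ovoids for more than $2^{n/4-3}$ different values of $m$.
\end{theorem}

\begin{proof}
    For $n\le8$, the empty set proves both claims. Let $n\geq9$, and put
    \begin{align*}
        e:=\lceil n/4\rceil\; ,\quad q:=2^e\; ,\quad w:=2e\; ,\quad l:=n-w\; .
    \end{align*}
    Then $q\geq8$ and $3\le w-3\le l\le w$. For each $i\in\{0,8,16,\dots,q\}$, Prop.~\ref{prop: even} provides an invariant on $w$ qubits that omits the identity and has share $\theta_i=i(q-1)/q^2$. Since $8$ divides $i$, the number $2^l\theta_i=2^{l-w}i(q-1)$ is an integer. By Thm.~\ref{thm: lift}, there is an invariant on $n$ qubits that omits the identity and has share $\theta_i$.

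    These shares run from $0$ to $1-1/q$ in steps smaller than $8/q$, and the full set $V$ has share $1$. Every $\xi\in[0,1]$ thus lies within $4/q\le2^{2-n/4}$ of an attained share. The lifts are $m$-ovoids for the $q/8+1>2^{n/4-3}$ distinct values $m=2^n\theta_i$.
\end{proof}

For even $n$, Prop.~\ref{prop: even} already gives a finer spacing. The gain in Thm.~\ref{thm: dense} is for odd $n$, and in particular for prime $n$, where the number of known values rises from polynomial to exponential.\\

\textbf{Counting invariants.} Iterating the lift shows that the existence of a share is a stable property. The free choice of $A$ then yields many realisations.

\begin{theorem}\label{thm: counting}
    Let $\cS_0$ be a purity invariant on $n_0\geq1$ qubits with share $\theta$.
    \begin{itemize}
        \item[(a)] For $n=2n_0$ and for every $n\geq3n_0$, there is a purity invariant on $n$ qubits with share $\theta$, which contains the identity if and only if $\cS_0$ does.
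        \item[(b)] If $0<\theta<1$ and $n\geq6n_0$, there are at least $2^{D}$ such invariants, where $D:=2^{\lfloor n/2\rfloor-n_0}$. They lie in at least $2^{D-n(2n+1)}$ Clifford orbits.
    \end{itemize}
\end{theorem}

\begin{proof}
    (a) The value $\mu=2^{n_0}\theta$ is an integer. Hence Thm.~\ref{thm: lift} applies to any invariant of share $\theta$ on $w$ qubits, for every $l$ with $n_0\le l\le w$. One lift leads from $n_0$ to $2n_0$ qubits. A second leads from $2n_0$ to every $n$ with $3n_0\le n\le4n_0$. Further lifts with $l=n_0$ reach all larger $n$.

    (b) Put $w:=\lceil n/2\rceil\geq3n_0$ and $l:=\lfloor n/2\rfloor$, and fix an invariant on $w$ qubits as in (a). Different sets $A$ give different lifts of it, because the fibre of the lift over a point $(y,z)$ with $y\neq0$ and $z=0$ is $\{M_ay\mid a\in A\}$. Since $1\le\mu\le2^{n_0}-1$, the number of choices for $A$ is
    \begin{align*}
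        \binom{2^{n_0}D}{\mu D}\geq\binom{2^{n_0}}{\mu}^{D}\geq2^D\; .
    \end{align*}
    The Clifford group acts on subsets of $V$ through $\mathrm{Sp}(2n,\F_2)$, whose order is less than $2^{n(2n+1)}$. This bounds the size of each orbit.
\end{proof}

The threshold $3n_0$ in (a) cannot be lowered below $2n_0$. Indeed, $\cS_0=\{\one\}$ has share $2^{-n_0}$, and by Thm.~\ref{thm: powers} no invariant containing the identity has this share when $n_0<n<2n_0$. Part (b) may be compared with the single Clifford orbit of $2^{n-1}(2^n-1)$ sets in Ref.~\cite{FNWH}.

\section{Conclusion and Outlook}\label{sec: outlook}

We determined all powers of two that occur as values of purity invariants containing the identity. We also showed that the attainable shares of the total information become dense as $n$ grows, at an exponential rate and regardless of how $n$ factorises. Each invariant $\cS$ constructed here gives an exact uncertainty relation, since the variances of its elements add up to $|\cS|-I_\psi(\cS)$ in every pure state (cf.~Ref.~\cite{Frembs}). Each nontrivial $m$-ovoid also gives a strongly regular Cayley graph of negative Latin square type \cite{BKLP}, with parameters $(4^n,\,m(2^n+1),\,m^2+3m-2^n,\,m^2+m)$.

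These results do not determine the full set of values. For odd $n$, the least positive $m$ is known only up to a factor of about $\sqrt2$, and we do not know whether the exponent $n/4$ in Eq.~(\ref{eq: dense}) can be raised to the $n/2$ available for even $n$. It is also open whether every dyadic rational in $[0,1]$ is a share. By Thm.~\ref{thm: counting}, one example for a given share settles that question for all large $n$. Finally, we have not decided when $\cR(T)$ splits into $2^n+1$ Abelian subgroups of dimension $j$, as would be needed for a maximal complementary set in the sense of Ref.~\cite{FNWH2}.

\appendix
\onecolumngrid

\section{Proof of Lm.~\ref{lm: criterion}}\label{app: criterion}

Put $g:=f-\mu2^{-n}$.

(iii)$\Rightarrow$(i). Let $\rho=|\psi\rangle\langle\psi|=2^{-n}\sum_u\alpha_uW_u$ and $p(v):=\alpha_v^2$. Conjugation by $W_v$ multiplies $W_u$ by $(-1)^{\omega(v,u)}$, so
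\begin{align*}
    \widehat p(v)=2^{-n}\sum_{u\in V}(-1)^{\omega(v,u)}\alpha_u^2=\tr[\rho W_v\rho W_v]=p(v)\; .
\end{align*}
Thus $p$ is self-dual (cf.~Ref.~\cite{GNW}), and $\sum_vp(v)=2^n\widehat p(0)=2^n$. The eigenspaces of a symmetric operator are orthogonal. Hence $0=\sum_vg(v)p(v)=I_\psi(f)-\mu$.

(i)$\Rightarrow$(ii). A joint eigenstate of the operators $W_v$, $v\in L$, has $\alpha_v^2=\ind_L(v)$ for all $v\in V$.

(ii)$\Rightarrow$(iii). The function $g$ sums to zero over every Lagrangian. The nonzero vectors of $V$ can be partitioned by $2^n+1$ Lagrangians \cite{LBZ}. Summing $g$ over all of them gives
\begin{align}\label{eq: sum V}
    \sum_{u\in V}g(u)=-2^ng(0)\; ,
\end{align}
that is, $\widehat g(0)=-g(0)$. Now let $v\neq0$ and $n\geq2$. Such a partition of $v^\perp/\langle v\rangle$ yields $2^{n-1}+1$ Lagrangians of $V$. They all contain $0$ and $v$, and they cover every other vector of $v^\perp$ once. Therefore
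\begin{align}\label{eq: sum perp}
    \sum_{u\in v^\perp}g(u)=-2^{n-1}\big(g(0)+g(v)\big)\; .
\end{align}
For $n=1$, both sides of Eq.~(\ref{eq: sum perp}) vanish, since $v^\perp=\{0,v\}$ is a Lagrangian. Combining Eqs.~(\ref{eq: sum V}) and (\ref{eq: sum perp}), we obtain $2^n\widehat g(v)=2\sum_{u\in v^\perp}g(u)-\sum_{u\in V}g(u)=-2^ng(v)$. \qed

\section{Proof of Lm.~\ref{lm: bound}}\label{app: bound}

Let $\cS$ be the invariant, $d:=2^n$ and $G:=d\,\widehat{\ind_\cS}$. By Lm.~\ref{lm: criterion}(iii), $G=m+md\,\delta_0-d\,\ind_\cS$. Thus $G(0)=m(d+1)=|\cS|$, while $G=m-d$ on $\cS$, and $G=m$ on the remaining $(d+1)(d-1-m)$ vectors. By orthogonality of characters, the number of triples $(u_1,u_2,u_3)\in\cS^3$ with $u_1+u_2+u_3=0$ equals
\begin{align*}
    \frac1{d^2}\sum_{v\in V}G(v)^3
    =\frac{m(d+1)}{d^2}\Big(m^2(d+1)^2+(m-d)^3+(d-1-m)m^2\Big)
    =|\cS|\,(m^2+3m-d)\; .
\end{align*}
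This number is nonnegative, and $|\cS|>0$. \qed

\section{Proofs of Prop.~\ref{prop: quadric} and Prop.~\ref{prop: even}}\label{app: quadrics}

Let $K=\F_{2^b}$ and $\chi(a):=(-1)^{\Tr(a)}$. Let $Q$ be either the form $N$ on $K^2$ or the form $xy+N(z)$ on $K^4$, and let $B(v,u):=Q(v+u)+Q(v)+Q(u)$. In both cases $\omega=\Tr\circ B$. We claim that, for all $c\in K^\times$,
\begin{align}\label{eq: Gauss}
    \widehat{\chi(cQ)}=-\chi(c^{-1}Q)\; .
\end{align}
Indeed, $cQ(u)+B(v,u)=cQ(u+v/c)+Q(v)/c$. After a shift of the summation variable, the transform of $\chi(cQ)$ is $\chi(c^{-1}Q)$ times the factor $2^{-n}\sum_u\chi(cQ(u))$, where $n=b$ or $n=2b$, respectively. This factor equals $-1$, because
\begin{align*}
    \sum_{z\in K^2}\chi(cN(z))=1+(2^b+1)\sum_{a\in K^\times}\chi(a)=-2^b\; ,\qquad\qquad
    \sum_{x,y\in K}\chi(cxy)=2^b\; .
\end{align*}

\begin{proof}[Proof of Prop.~\ref{prop: quadric}]
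    With $Q=xy+N(z)$, we have $\ind_\cO-2^{-b}=2^{-b}\sum_{c\in K^\times}\chi(cQ)$. This function is anti-self-dual by Eq.~(\ref{eq: Gauss}). By Lm.~\ref{lm: criterion}, $\cO$ has value $2^{2b}\cdot2^{-b}=2^b$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop: even}]
    Let $K=\F_{q^2}$, so that $K^2$ labels the Pauli operators on $2e$ qubits. For $a\in K^\times$, put $D_a:=\{z\in K^2\mid N(z)\in a\F_q^\times\}$. The absolute trace of $K$ vanishes on $\F_q$. Counting dimensions, we get $(a\F_q)^\vee=a^{-1}\F_q$. Since $N$ vanishes only at $0$, it follows that
    \begin{align*}
        \ind_{D_a}+\delta_0-\frac1q=\frac1q\sum_{c\in a^{-1}\F_q^\times}\chi(cN)\; .
    \end{align*}
    By Eq.~(\ref{eq: Gauss}), the transform of this function is minus the same function with $a$ replaced by $a^{-1}$. Subtracting the anti-self-dual function $\delta_0-q^{-2}$, we find that $g_a:=\ind_{D_a}-(q-1)/q^2$ satisfies $\widehat{g_a}=-g_{a^{-1}}$.

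    The sets $D_a$ depend only on the class of $a$ in $K^\times/\F_q^\times$. They omit $0$, and are disjoint for different classes. This group has odd order $q+1$, so its non-identity elements form $q/2$ pairs $\{a,a^{-1}\}$. Let $\cS$ be the union of the sets $D_a$ over $i/2$ of these pairs. Then $\ind_\cS-i(q-1)/q^2$ is anti-self-dual, and $\cS$ has value $i(q-1)$ by Lm.~\ref{lm: criterion}.
\end{proof}

\section{Proof of Lm.~\ref{lm: subspace}}\label{app: subspace}

The trace form $(a,a')\mapsto\Tr(aa')$ is symmetric and nondegenerate on $K$. We need a $t$-dimensional subspace on which it remains nondegenerate. Since $\Tr(\nu^2)=\Tr(\nu)=1$, the span of $\nu$ is nondegenerate and splits off as an orthogonal summand.

Every nonzero space with a nondegenerate symmetric form contains a nondegenerate subspace of dimension one or two. To see this, take a vector that is not self-orthogonal, or, if there is none, two vectors with nonzero product. Splitting off such subspaces repeatedly, we obtain an orthogonal decomposition $K=\langle\nu\rangle\oplus T_1\oplus\cdots\oplus T_r$ into nondegenerate summands with $\dim T_i\le2$.

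The dimensions of the partial sums $T_1\oplus\cdots\oplus T_i$ run from $0$ to $b-1$ in steps of at most two. Adding $\langle\nu\rangle$ where necessary, we obtain a nondegenerate subspace of every dimension $0\le t\le b$. \qed

\end{document}
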